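\documentclass[reqno,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}
\allowdisplaybreaks[4]

\newcommand{\dif}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\mR}{\mathbb R}
\newcommand{\mE}{\mathbb E}
\newcommand{\mP}{\mathbb P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\gE}{\gamma_{\mathrm E}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

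\title[Width and depth limits of stable networks]
{Joint Width and Depth Limits of Neural Networks with $\alpha$-Stable Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider fully connected networks with independent symmetric $\alpha$-stable weights, $0<\alpha<2$, when all hidden widths $n_l$ tend to infinity together. At fixed depth, for activations of linear or superlinear growth, the finite-dimensional distributions converge to an explicit limit that does not depend on the relative growth of the widths. This proves a conjecture of Bordino, Favaro and Fortini. For ReLU networks without biases we also let the depth grow. The relevant parameter is $T=\sum_l1/\log n_l$. The fixed-depth limit, which is stable and additive in the input coordinates, persists if and only if $T\to0$. If $T\to t\in(0,\infty)$, the network converges to a random function built from the Bolthausen--Sznitman coalescent with branching. This function is not stable, and with at least two input coordinates it is not additive. If $T\to\infty$, no deterministic normalization gives a nonzero limit. The proof rests on an exact representation of the finite network as a neutral population model.

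\vspace{0.5em}
{\it AMS Mathematics Subject Classification}: 60F05; 60G52; 60J90; 68T07.

\vspace{0.5em}
{\it Keywords}: stable neural network; joint growth; depth-to-width ratio; Bolthausen--Sznitman coalescent.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix $0<\alpha<2$ and an input dimension $d\ge1$. For $0<\beta<2$, call a random variable standard $\beta$-stable if its characteristic function is $\e^{-|\xi|^\beta}$. Its L\'evy measure is $c_\beta\,\beta|s|^{-1-\beta}\dif s$, where $c_\beta=\pi^{-1}\Gamma(\beta)\sin(\pi\beta/2)$. Put
\[
\nu(\dif s)=\alpha|s|^{-1-\alpha}\dif s .
\]
The letter $S$, with or without indices, denotes independent standard $\alpha$-stable variables. Consider the network with $L$ hidden layers of widths $n_1,\dots,n_L$ given, for $x\in\mR^d$ and $i\ge1$, by
\begin{equation}\label{eq:net}
\begin{aligned}
Z_i^1(x)&=\sum_{j=1}^dW^1_{ij}x_j+\sigma B_i^1,\\
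Z_i^{l+1}(x)&=a_l^{-1/\alpha}\sum_{j=1}^{n_l}W_{ij}^{l+1}\phi(Z_j^l(x))+\sigma B_i^{l+1},\qquad 1\le l\le L.
\end{aligned}
\end{equation}
The weights $W^l_{ij}$ are standard $\alpha$-stable, the biases $B_i^l$ are standard $\beta_l$-stable, and all are independent. Here $\sigma\ge0$ and $a_l>0$. A scale parameter for the weights can be absorbed into $x$ and $\phi$. The output is $f=Z_1^{L+1}$. For random functions, $\Longrightarrow$ means convergence of finite-dimensional distributions.

Under \emph{sequential growth} one lets $n_1\to\infty$, then $n_2\to\infty$, and so on. Under \emph{joint growth} one only requires $\min_ln_l\to\infty$. We first keep $L$ fixed.

\begin{assumption}\label{ass:fixed}
\begin{enumerate}
\item The activation $\phi$ is continuous. For some $\gamma\ge1$ and $\phi_\pm\in\mR$, we have $\phi(z)/|z|^\gamma\to\phi_\pm$ as $z\to\pm\infty$. Write $\phi_\infty(z)=\phi_+z_+^\gamma+\phi_-(-z)_+^\gamma$.
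\item We have $\beta_l\le\alpha$, with equality if $\gamma=1$ or $\sigma=0$. Put $\rho_l=\beta_l/(\alpha\gamma)$. The normalization is $a_l=n_l\log n_l$ if $\gamma=1$, and $a_l=n_l^{1/\rho_l}$ if $\gamma>1$.
\end{enumerate}
\end{assumption}

Define finite lists $\cG_l$ of functions on $\mR^d$, starting with the coordinate functions $\cG_1=(x_1,\dots,x_d)$. If $\beta_l=\alpha$, let $\cG_l^*$ be $\cG_l$ with the constant function $\sigma$ appended. If $\beta_l<\alpha$, let $\cG_l^*$ consist of that constant alone. Set
\begin{equation}\label{eq:lists}
\cG_{l+1}=\bigl(A_{g,\pm}^{1/\alpha}\,\phi_\infty(\pm g):g\in\cG_l^*\bigr).
\end{equation}
If $\gamma=1$, then $A_{g,\pm}=c_\alpha$. If $\gamma>1$, the $A_{g,\pm}$ are independent of each other and of $\cG_l$, with
$\mE\e^{-uA_{g,\pm}}=\exp(-c_{\beta_l}\Gamma(1-\rho_l)u^{\rho_l})$.

\begin{theorem}\label{thm:fixed}
Under Assumption \ref{ass:fixed}, as $\min_ln_l\to\infty$,
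\[
(Z_i^{L+1})_{i\ge1}\Longrightarrow\Bigl(\sum_{g\in\cG_{L+1}}S_{i,g}\,g+\sigma B_i^{L+1}\Bigr)_{i\ge1},
\]
where the list, the $S_{i,g}$ and the biases are independent. The sequential limit exists and is the same.
\end{theorem}

\begin{example}
For $\phi(z)=z_+$ and $\sigma=0$, the nonzero members of $\cG_{L+1}$ are the functions $c_\alpha^{L/\alpha}(\pm x_j)_+$. Thus $c_\alpha^{-L/\alpha}f$ converges to
\begin{equation}\label{eq:F0}
F_0(x)=\sum_{j=1}^d\bigl(S_{j,+}(x_j)_++S_{j,-}(-x_j)_+\bigr).
\end{equation}
This limit does not depend on the depth, and different input coordinates do not interact in it.
\end{example}

Our main result identifies the depth at which this description fails, and the limit that replaces it.

\begin{assumption}\label{ass:deep}
We have $\phi(z)=z_+$, $\sigma=0$ and
\[
a_l=c_\alpha n_l(\log n_l+\log\log n_l).
\]
Limits are taken along a sequence of architectures $(L;n_1,\dots,n_L)$ with $\min_ln_l\to\infty$. Put $h_l=1/\log n_l$ and $T=h_1+\dots+h_L$.
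\end{assumption}

To describe the limit, fix $t\ge0$ and $0<\delta<1$. Let $\Pi$ be a Poisson process on $(0,t)\times(0,1)$ with intensity $y^{-2}\dif u\,\dif y$. With $\gE$ denoting Euler's constant, put
\begin{equation}\label{eq:Lambda}
\Lambda_t=\lim_{\varepsilon\downarrow0}\Bigl(\sum_{(u,y)\in\Pi,\ y>\varepsilon}\log\frac1{1-y}-t\log\frac1\varepsilon\Bigr)-\gE t .
\end{equation}
Let $(\zeta_r)$ be an independent Poisson process on $\mR$ with intensity $\nu$. At time $0$, start one line for each $r$ with $|\zeta_r|>\delta$. The lines evolve up to time $t$ by two rules.
\begin{enumerate}
\item[(a)] At an atom $(u,y)$ of $\Pi$, each line present at time $u$ is marked independently with probability $y$. The marked lines merge into one.
\item[(b)] For each $j\ge1$, every line gives birth to $j$ additional lines at rate $j^{-1}(1-\delta^\alpha/2)^j$. The new lines carry independent labels $s_1,\dots,s_j$, whose law is the normalized restriction of $\nu$ to $(-\infty,1)\setminus[-\delta,\delta]$.
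\end{enumerate}
Rule (a) is the Poisson construction of the Bolthausen--Sznitman coalescent \cite{BS,Pitman}. Each line produces new lines at a finite mean rate, so the resulting graph is finite.

Give the lines present at time $t$ independent functions, chosen uniformly from the $2d$ functions $x\mapsto(\pm x_j)_+$. Carry these functions back to time $0$ as follows. At a merger, each merging line receives the function of the merged line. At a birth, if the continuing line holds $V_0$ and the new lines hold $V_1,\dots,V_j$, the line before the birth receives $(V_0+\sum_is_iV_i)_+$. Let $V^{(r)}$ be the function that arrives at the line of $\zeta_r$, and set
\begin{equation}\label{eq:Fdelta}
F_t^\delta=(2d\,c_\alpha\e^{\Lambda_t})^{1/\alpha}\sum_{|\zeta_r|>\delta}\zeta_rV^{(r)}.
\end{equation}

\begin{theorem}\label{thm:main}
For every $t\ge0$ there is a random function $F_t$ on $\mR^d$ such that $F_t^\delta\Longrightarrow F_t$ as $\delta\downarrow0$. For $t=0$ it is \eqref{eq:F0}. Under Assumption \ref{ass:deep}, if $T\to t$, then
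\[
f\Longrightarrow F_t .
\]
\end{theorem}

Write $\|x\|_\alpha=(\sum_j|x_j|^\alpha)^{1/\alpha}$, and let $e_1,\dots,e_d$ be the standard basis. The next two statements show that the limit is different for $t>0$.

\begin{corollary}\label{cor:threshold}
Fix $x\ne0$. For every $t\ge0$,
\begin{equation}\label{eq:onepoint}
F_t(x)\overset{\mathrm d}=\|x\|_\alpha\,\e^{(\Lambda_t+\kappa_\alpha t)/\alpha}S,\qquad
\kappa_\alpha=\int_0^\infty\bigl(\mP(S>(c_\alpha y)^{1/\alpha})-1+\e^{-1/y}\bigr)\dif y,
\end{equation}
with $S$ independent of $\Lambda_t$. This law is not stable when $t>0$. If Assumption \ref{ass:deep} holds and $T\to\infty$, then
\[
\sup_{b>0}\mP(\varepsilon<b|f(x)|<1/\varepsilon)\longrightarrow0\qquad\text{for every }\varepsilon\in(0,1).
\]
Hence, under Assumption \ref{ass:deep}, some deterministic multiples of $f(x)$ converge to a nondegenerate stable law if and only if $T\to0$.
\end{corollary}

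\begin{corollary}\label{cor:interaction}
If $d\ge2$ and $t>0$, then
\[
\mP\bigl(F_t(e_1+e_2)\ne F_t(e_1)+F_t(e_2)\bigr)>0 .
\]
In particular, $F_t$ is not a random multiple of $F_0$.
\end{corollary}

\subsection*{Related work and our contribution}

Stable weights were proposed by Neal \cite{Neal}. For deep networks with sublinear activation, Favaro, Fortini and Peluchetti \cite{FFPdeep} proved that joint and sequential growth have the same stable limit. Jung et al.\ \cite{JLLY} allow weights in a domain of attraction, and Soto \cite{Soto} proves functional convergence. With stable weights, these results do not cover ReLU. For one ReLU layer, Favaro et al.\ \cite[Theorem 1]{FFPrelu} found the normalization $n\log n$ and the limit \eqref{eq:F0}. They leave deep networks under joint growth open \cite[Section 4]{FFPrelu}.

Bordino, Favaro and Fortini \cite{BFF} treat one input and activations of linear or superlinear growth under sequential growth. In their closing discussion they conjecture that joint growth gives the same limit. Assumption \ref{ass:fixed} covers their activation classes with $\gamma\ge1$ and their bias indices $\beta_l=\alpha/\gamma^{l-1}$. Theorem \ref{thm:fixed} therefore proves the conjecture, for any number of inputs. For $\gamma=1$, our constant agrees with \cite{FFPrelu}, while the recursion displayed in \cite{BFF} has an extra factor $\alpha$. For $\gamma>1$, the factors $A_{g,\pm}$ are shared by a whole layer, so the limiting neurons are only conditionally independent.

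With Gaussian weights, the effect of depth is measured by $\sum_l1/n_l$; see Hanin and Nica \cite{HaninNica}. Li, Nica and Roy \cite{LNR} obtain a depth-and-width limit for several inputs after shaping the activation towards the identity. For heavy-tailed networks, slowly decaying finite-width effects are studied by Xie et al.\ \cite{XMK}. We know of no earlier joint width and depth limit for nonlinear networks with stable weights.

For linear networks, Cohen and Newman \cite{CN} observed that the $\ell^\alpha$ norm of one propagated vector is a product of independent factors. Comets, Moreno and Ram\'irez \cite{CMR} use this for positive stable matrices and obtain L\'evy fluctuations. The Bolthausen--Sznitman genealogy on the time scale $\log n$ is known for population models whose weights have tail index one \cite{Schweinsberg,BDMM,Cortines,HM}. Lemma \ref{lem:sample} adapts the Laplace transform computation used for such models. Wang and Ye \cite[Lemma 3.2]{WangYe} identify the limit of an iterated stable integral through the integrated $\alpha$th power of its integrand, which obeys a weak law with normalization $n\log n$. Section \ref{sec:fixed} applies the same reduction to a layer of the network.

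The new step in Theorem \ref{thm:main} is Proposition \ref{prop:rep}. We factor the largest positive term out of the LePage series of each neuron. Its size becomes a reproduction weight that does not depend on the function computed by the neuron. The remaining terms become a mutation with finite variance. The network is then exactly a neutral population model, for all inputs at once. After truncation, its ancestry is a finite branching and coalescing graph, as in the ancestral selection graph of Krone and Neuhauser \cite{KN}. We remove the truncation by an $L^p$ estimate with $p\downarrow\alpha$, following the method of Yudovich \cite{Yudovich}. We do not treat the training dynamics, which are also discussed in \cite{FFPrelu}.

Constants $C$ and $c$ are positive and may vary from line to line. They may depend on $\alpha$, $d$, the inputs and an upper bound for $T$, but not otherwise on the architecture. All estimates are for sufficiently large widths.

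\section{Preliminaries}\label{sec:prelim}

Fix a finite set $\mathcal X\subset\mR^d$ of inputs. We regard functions on $\mathcal X$ as vectors in $\mR^{\mathcal X}$, on which $\phi$ acts coordinatewise. Points of a Poisson process on $\mR$ are summed in decreasing order of modulus.

Let $\mu$ be a finitely supported probability measure on $\mR^{\mathcal X}$, and let $M>0$. Attach independent marks $U_r$ with law $\mu$ to a Poisson process $(\zeta_r)$ with intensity $\nu$. The LePage series \cite[Chapter 3]{ST}
\begin{equation}\label{eq:lepage}
(c_\alpha M)^{1/\alpha}\sum_r\zeta_rU_r
\quad\text{has characteristic function}\quad
\exp\Bigl(-M\int|\xi\cdot u|^\alpha\mu(\dif u)\Bigr).
\end{equation}
We also use the classical expansion $\mP(S>y)=c_\alpha y^{-\alpha}+O(y^{-2\alpha})$ as $y\to\infty$; see \cite{Zolotarev}.

\begin{lemma}\label{lem:signs}
Let $(s_j)_{j\ge1}$ be a Poisson process on $(-1,1)$ with intensity $\tau\nu$. Let $(X_j,X_j')_{j\ge0}$ be identically distributed real pairs, independent of $(s_j)$ but not necessarily of each other. For $\alpha<p\le2$ and $0\le\delta<1$,
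\begin{multline*}
\mE\Bigl|X_0+\sum_{|s_j|>\delta}s_jX_j+\sum_{|s_j|\le\delta}s_jX_j'\Bigr|^p\\
\le\mE|X_0|^p+\frac{2\alpha\tau}{p-\alpha}\bigl(\mE|X_0|^p+\delta^{p-\alpha}\mE|X_0'|^p\bigr).
\end{multline*}
The first term may be omitted on both sides.
\end{lemma}
\begin{proof}
Given the pairs and the moduli $|s_j|$, the signs $\epsilon_j$ of the points are independent and fair. By Jensen's inequality and subadditivity,
\[
\mE\Bigl|b_0+\sum_j\epsilon_jb_j\Bigr|^p\le\Bigl(\sum_{j\ge0}b_j^2\Bigr)^{p/2}\le\sum_{j\ge0}|b_j|^p .
\]
Now use $\int_{|s|\le\delta}|s|^p\nu(\dif s)=2\alpha\delta^{p-\alpha}/(p-\alpha)$, and the same formula with $\delta=1$.
\end{proof}

In the rest of this section, $z\in\ii\mR$ is fixed, $n\to\infty$, and
\[
\ell=\log n,\qquad h=1/\ell,\qquad N=n(\ell+\log\ell).
\]
By \eqref{eq:Lambda}, $\mE\e^{z\Lambda_t}=\e^{t\chi(z)}$, where
\begin{equation}\label{eq:chi}
\chi(z)=\int_0^1\frac{(1-y)^{-z}-1-zy}{y^2}\dif y-\gE z
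=z\Bigl(1-2\gE-\frac{\Gamma'(1-z)}{\Gamma(1-z)}\Bigr).
\end{equation}
For the second equality, integrate by parts using the antiderivative $1-1/y$ of $y^{-2}$. Then apply the formula $\Gamma'(1-z)/\Gamma(1-z)=-\gE+\int_0^1(1-(1-y)^{-z})\dif y/y$.

\begin{lemma}\label{lem:mass}
Let $w_1,w_2,\dots$ be independent copies of $w\ge0$. Suppose that
\[
\kappa(w)=\int_0^\infty\bigl(\mP(w>y)-1+\e^{-1/y}\bigr)\dif y
\]
converges absolutely. Then $R=N^{-1}\sum_{i\le n}w_i$ satisfies
\[
\mE[R^z;R>0]=1+h\bigl(\chi(z)+\kappa(w)z\bigr)+o(h).
\]
\end{lemma}
\begin{proof}
Put $\psi(u)=\mE\e^{-uw}$, so that $-\psi'(u)=\int_0^\infty\mP(w>y)(1-uy)\e^{-uy}\dif y$. If $w=1/\tau$ with $\tau$ standard exponential, then $\mP(w>y)=1-\e^{-1/y}$ and, as $u\downarrow0$,
\[
-\psi'(u)=\int_0^\infty\e^{-\tau-u/\tau}\frac{\dif\tau}\tau=2K_0(2\sqrt u)=\log\frac1u-2\gE+o(1),
\]
where $K_0$ is the modified Bessel function. For general $w$, apply dominated convergence to the difference of the two tails. With $k=\kappa(w)-2\gE$, this gives
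\[
-\psi'(u)=\log\frac1u+k+o(1),\qquad 1-\psi(u)=u\Bigl(\log\frac1u+k+1+o(1)\Bigr).
\]
We have $n/N=h+o(h)$ and $(n/N)\log N=1+o(h)$. Hence, for fixed $q$ and uniformly in $0<v\le\ell^2$,
\begin{align}
-\frac nN\psi'(v/N)&=1+h(k-\log v)+o(h)(1+|\log v|),\label{eq:psi1}\\
\psi(v/N)^{n-q}&=\exp\bigl(-v+hv(\log v-k-1)+o(h)v(1+|\log v|)\bigr)\le C\e^{-v/2}.\label{eq:psi2}
\end{align}
For an integer $b\ge1$ and $R>0$,
\begin{equation}\label{eq:gamma}
R^{z-b}=\frac1{\Gamma(b-z)}\int_0^\infty v^{b-z-1}\e^{-vR}\dif v .
\end{equation}
Large values of $v$ are negligible, since \eqref{eq:psi2} gives
\begin{equation}\label{eq:largev}
\mE\int_{\ell^2}^\infty v^{b-1}R^b\e^{-vR}\dif v\le C_b\,\mE\e^{-\ell^2R/2}\le C_b\,\e^{-\ell^2/4}=o(h).
\end{equation}
Take $b=1$ and use $\mE[R\e^{-vR}]=-(n/N)\psi'(v/N)\psi(v/N)^{n-1}$. Expand the product of \eqref{eq:psi1} and \eqref{eq:psi2} to first order in $h$. The remainder is bounded by $o(h)\e^{-v/2}(1+v)^2(1+|\log v|)^3$. Thus
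\begin{align*}
\mE[R^z;R>0]&=\frac1{\Gamma(1-z)}\int_0^\infty v^{-z}\e^{-v}\bigl[1+h\bigl(k-\log v+v\log v-(k+1)v\bigr)\bigr]\dif v+o(h)\\
&=1+hz\Bigl(k+1-\frac{\Gamma'(1-z)}{\Gamma(1-z)}\Bigr)+o(h).
\end{align*}
The claim follows from \eqref{eq:chi}.
\end{proof}

From now on $\tau_1,\dots,\tau_n$ are independent standard exponentials, and
\begin{equation}\label{eq:weights}
R=\frac1N\sum_{i\le n}\frac1{\tau_i},\qquad \pi_i=\frac1{N\tau_iR}.
\end{equation}
Thus $\pi$ is a probability vector, and $\kappa(1/\tau_i)=0$. Call a measurable function $g:(0,\infty)\to[0,1]$ \emph{quiet} if $1-g(\tau)=O(\tau)$, and \emph{active} if $g(\tau)=O(\tau)$, as $\tau\downarrow0$.

\begin{lemma}\label{lem:sample}
Draw $b$ indices independently from $\pi$, and partition $\{1,\dots,b\}$ according to equality of the indices. Fix a partition $\mathcal P$ with block sizes $b_1,\dots,b_q$, and functions $g_1,\dots,g_q$, each quiet or active. Let $\tau_{(j)}$ be the variable drawn by block $j$, and put
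\[
\mathcal E=\mE\Bigl[R^z\prod_{j\le q}g_j(\tau_{(j)});\ \text{the partition is }\mathcal P\Bigr].
\]
\begin{enumerate}
\item If one block has size $k\ge2$, the others are singletons, and all $g_j$ are quiet, then $\mathcal E=h\int_0^1y^{k-2}(1-y)^{b-k-z}\dif y+o(h)$.
\item If all blocks are singletons and exactly one function $g$ is active, then $\mathcal E=h\int_0^\infty g(\tau)\e^{-\tau}\dif\tau/\tau+o(h)$.
\item If the number of non-singleton blocks plus the number of active functions is at least two, then $\mathcal E=o(h)$.
\item The law $\lambda_n$ of the variable selected by one draw satisfies $\lambda_n(\dif\tau)\le Ch\,\e^{-\tau}\dif\tau/\tau$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:gamma} and independence,
\[
\mathcal E=\frac{n!\,n^{-q}}{(n-q)!\,\Gamma(b-z)}\int_0^\infty v^{b-z-1}\psi(v/N)^{n-q}\prod_{j\le q}I_j(v)\,\dif v,
\]
where
\[
I_j(v)=\frac nN\int_0^\infty(N\tau)^{1-b_j}\e^{-v/(N\tau)}g_j(\tau)\e^{-\tau}\frac{\dif\tau}\tau .
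\]
The range $v>\ell^2$ contributes $o(h)$ by \eqref{eq:largev}. For $v\le\ell^2$ there are three cases.
\begin{itemize}
\item If $b_j=1$ and $g_j$ is active, then $I_j\le Ch$ and $I_j/h\to\int g_j(\tau)\e^{-\tau}\dif\tau/\tau$.
\item If $b_j=1$ and $g_j$ is quiet, apply the first case to $1-g_j$ and use \eqref{eq:psi1}. This gives $I_j\le C(1+|\log v|)$ and $I_j\to1$.
\item If $b_j\ge2$, substitute $r=1/(N\tau)$. This gives $I_j\le Chv^{1-b_j}$ and $I_j/h\to g_j(0+)\Gamma(b_j-1)v^{1-b_j}$.
\end{itemize}
Together with \eqref{eq:psi2}, these bounds justify dominated convergence, with majorant $Cv^{q-1}(1+|\log v|)^q\e^{-v/2}$. This proves (2) and (3). In case (1), the limit of $\mathcal E/h$ is $\Gamma(k-1)\Gamma(b-k+1-z)/\Gamma(b-z)$, which is the stated beta integral.

For (4), let $R'$ be $R$ without its first term. Since $\pi_1\le1/(N\tau_1R')$, we have $\lambda_n(\dif\tau)\le(n/N)\mE[1/R']\,\e^{-\tau}\dif\tau/\tau$. Also $\int_0^\infty\psi(v/N)\dif v=N\,\mE\tau_1=N$, so \eqref{eq:psi2} gives
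\[
\mE[1/R']=\int_0^\infty\psi(v/N)^{n-1}\dif v\le C+N\psi(\ell^2/N)^{n-2}\le C.\qedhere
\]
\end{proof}

\section{Limit of the network at fixed depth}\label{sec:fixed}

Throughout this section Assumption \ref{ass:fixed} holds. Fix a layer and omit its index from $\beta$, $\rho$, $a$ and $n$. For $\xi_1,\dots,\xi_q\in\mR^{\mathcal X}$, put
\[
H(u)=\sum_{i\le q}|\xi_i\cdot\phi(u)|^\alpha,\qquad H_\infty(u)=\sum_{i\le q}|\xi_i\cdot\phi_\infty(u)|^\alpha .
\]

\begin{lemma}\label{lem:layer}
Let $Y_k$ be symmetric $\alpha$-stable vectors converging in law to $\sum_{g\in\cG}S_gg$, where $\cG$ is a deterministic finite list. Let $Z_k=Y_k+\sigma B$, where $B$ is an independent standard $\beta$-stable variable, regarded as a constant function. If $n\to\infty$ with $k$, then
\[
\bigl(\mE\e^{-H(Z_k)/a}\bigr)^n\longrightarrow\mE\exp\Bigl(-\sum_{g\in\cG^*,\,\pm}A_{g,\pm}H_\infty(\pm g)\Bigr).
\]
\end{lemma}
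\begin{proof}
\emph{Step 1. A uniform tail estimate.}
Let $m=m_k\to\infty$ be any integers. The sum of $m$ independent copies of $m^{-1/\beta}Z_k$ has the law of $m^{1/\alpha-1/\beta}Y_k+\sigma B$. It converges to a symmetric $\beta$-stable vector. The L\'evy measure $\mathfrak m$ of this vector is the sum, over the nonzero $g\in\cG^*$, of the images of $c_\beta\beta|s|^{-1-\beta}\dif s$ under $s\mapsto sg$.

By the convergence criterion for sums of i.i.d.\ arrays \cite[Chapter 15]{Kallenberg}, the measures $m\mP(m^{-1/\beta}Z_k\in\cdot)$ converge weakly to $\mathfrak m$ outside every ball centered at the origin. Moreover, $m^{-1/\rho}H(m^{1/\beta}u)\to H_\infty(u)$ locally uniformly. The limit is continuous and vanishes at $0$, and $\mathfrak m(H_\infty=1)=0$. Hence
\[
m\,\mP\bigl(H(Z_k)>m^{1/\rho}\bigr)\longrightarrow\mathfrak m(H_\infty>1)=c_\beta\sum_{g\in\cG^*,\,\pm}H_\infty(\pm g)^\rho=:\theta .
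\]
The sequence $m_k$ was arbitrary. By monotonicity, $y^\rho\,\mP(H(Z_k)>y)\to\theta$ as $k$ and $y$ tend to infinity jointly.

\emph{Step 2. The Laplace transform.}
We have
\[
n\bigl(1-\mE\e^{-H(Z_k)/a}\bigr)=\frac na\int_0^\infty\mP(H(Z_k)>y)\e^{-y/a}\dif y .
\]
A bounded range of $y$ contributes $O(n/a)\to0$. On the remaining range use Step 1. If $\rho=1$, the expression tends to $\theta$, because $(n/a)\log a\to1$. If $\rho<1$, it tends to $\theta\,\Gamma(1-\rho)$, because $na^{-\rho}=1$. These are the exponents of the asserted limits.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
Put $Y_i^l=Z_i^l-\sigma B_i^l$. Given the earlier layers, the $Y_i^l$, $i\ge1$, are independent with a common symmetric $\alpha$-stable law $\Theta^l$. We show by induction on $l$ that $(Y_i^l)_i$ converges in law to $(\sum_{g\in\cG_l}S_{i,g}g)_i$. For $l=1$ the two laws are equal.

Suppose the claim holds for $l$. Infinite exchangeable sequences converge in law if and only if their directing random measures do \cite[Section 3.1]{KallenbergSym}. Thus $\Theta^l$ converges in law to the conditional law of $\sum_{g\in\cG_l}S_gg$ given $\cG_l$. By Skorokhod's representation theorem, we may assume that this convergence is almost sure. From \eqref{eq:net},
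\[
\mE\Bigl[\exp\Bigl(\ii\sum_{i\le q}\xi_i\cdot Y_i^{l+1}\Bigr)\Bigm|\Theta^l\Bigr]
=\mE\bigl[\e^{-H(Z_1^l)/a_l}\bigm|\Theta^l\bigr]^{n_l}.
\]
Apply Lemma \ref{lem:layer} to each realization and take expectations. By \eqref{eq:lists}, the limit is the joint characteristic function of $(\sum_{g\in\cG_{l+1}}S_{i,g}g)_{i\le q}$. This completes the induction.

For sequential growth, apply the same step with $\Theta^l$ equal to its limit. When the later widths are fixed, the output is a continuous function of finitely many $Y_i^{l+1}$ and of independent parameters. Hence each successive limit exists, and the last one is the joint limit.
\end{proof}

\section{Truncation error and limit identification}\label{sec:deep}

Throughout this section Assumption \ref{ass:deep} holds, so $\phi(z)=z_+$.

\subsection{Population representation and moment bounds}

We construct layers of individuals, each carrying a \emph{type} in $\mR^{\mathcal X}$. Layer $0$ consists of $2d$ individuals with types $\pm x_j$ and the uniform probability vector $\pi^0$. For $1\le l\le L$, layer $l$ has $n_l$ individuals with independent standard exponentials $\tau_i^l$. These define $R_l$ and $\pi^l$ by \eqref{eq:weights}. A \emph{draw} from layer $l$ is an individual chosen according to $\pi^l$.

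An individual of layer $l\ge1$ with variable $\tau$ receives a Poisson process $(s_j)_{j\ge1}$ with intensity
\[
\tau\nu\ \text{ on }(-\infty,1)\quad\text{if }l\ge2,\qquad
\tfrac12\tau\nu\ \text{ on }(-1,1)\quad\text{if }l=1 .
\]
It also receives independent draws from layer $l-1$, with types $U_0,U_1,\dots$. The draw with type $U_0$ is its \emph{principal parent}, and the draw with type $U_j$ is attached to $s_j$. Its own type is
\begin{equation}\label{eq:type}
U'=\Bigl(U_0+\sum_{j\ge1}s_jU_j\Bigr)_+ .
\end{equation}
All these choices are conditionally independent across individuals. Put $M_l=2d\,R_1\cdots R_l$.

\begin{proposition}\label{prop:rep}
Let $U^{(1)},U^{(2)},\dots$ be the types of independent draws from layer $L$. Let $(\zeta_r)$ be an independent Poisson process with intensity $\nu$. On $\mathcal X$, the output $f$ has the law of
\begin{equation}\label{eq:rep}
(c_\alpha M_L)^{1/\alpha}\sum_r\zeta_rU^{(r)} .
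\end{equation}
\end{proposition}
\begin{proof}
Given the earlier layers of the network, the $Z_i^{l+1}$ are independent with characteristic function $\e^{-\Psi_l(\xi)}$, where
\[
\Psi_0(\xi)=\sum_{j\le d}|\xi\cdot x_j|^\alpha,\qquad
\Psi_l(\xi)=a_l^{-1}\sum_{i\le n_l}|\xi\cdot\phi(Z_i^l)|^\alpha .
\]
Let $\mu_l$ be the conditional law of the type of a draw from layer $l$. We realize the Markov chain $(\Psi_l)$ so that $\Psi_l(\xi)=M_l\int|\xi\cdot u|^\alpha\mu_l(\dif u)$ for $l\ge1$.

Suppose this holds at $l-1\ge1$. Generate each $Z_i^l$ by \eqref{eq:lepage} with $(M,\mu)=(M_{l-1},\mu_{l-1})$. Let $\zeta^+$ be the largest positive point of its series. Then $\tau=(\zeta^+)^{-\alpha}$ is standard exponential. Given $\tau$, the other points divided by $\zeta^+$ form a Poisson process with intensity $\tau\nu$ on $(-\infty,1)$. By positive homogeneity of $\phi$,
\[
\phi(Z_i^l)=(c_\alpha M_{l-1}/\tau)^{1/\alpha}\,U',
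\]
with $U'$ as in \eqref{eq:type}. Substitution in $\Psi_l$ gives the claim at $l$, since $a_l=c_\alpha N$ for $n=n_l$.

For $l=1$, use \eqref{eq:lepage} with $(M,\mu)=(d,\mu_0)$, and factor out the point $\zeta_1$ of largest modulus. Its sign can be absorbed into its mark, because $\mu_0$ is symmetric. The variable $\tau=2|\zeta_1|^{-\alpha}$ is standard exponential. The other points divided by $|\zeta_1|$ have intensity $\frac12\tau\nu$ on $(-1,1)$. Hence $\phi(Z_i^1)=(2d\,c_\alpha/\tau)^{1/\alpha}U'$, which proves the claim at $l=1$. A last use of \eqref{eq:lepage} gives \eqref{eq:rep}.
\end{proof}

We identify $f$ with \eqref{eq:rep}. For $0<\delta<1$, give each individual a second, truncated type. It is $V'=(U_0)_+$ in layer $1$, and
\begin{equation}\label{eq:Vtype}
V'=\Bigl(V_0+\sum_{|s_j|>\delta}s_jV_j\Bigr)_+
\end{equation}
in later layers, with the same points and parents as in \eqref{eq:type}. Put
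\[
f^\delta=(c_\alpha M_L)^{1/\alpha}\sum_{|\zeta_r|>\delta}\zeta_rV^{(r)} .
\]

Let $(U^l,V^l)$ be the two types of one draw from layer $l$. The draw depends only on the variables $\tau_i^l$. Hence, for $l\ge2$, the pair $(U^l,V^l)$ is given by \eqref{eq:type} and \eqref{eq:Vtype} with $\tau$ distributed as $\lambda_{n_l}$. The sequence $(U_j,V_j)_{j\ge0}$ is exchangeable and independent of $\tau$ and $(s_j)$. Each of its terms has the law of $(U^{l-1},V^{l-1})$. We write $\mE_\tau$ for conditional expectation given $\tau$.

\begin{lemma}\label{lem:moment}
If $T$ is bounded, then $\mE|U^l(x)|^2+\mE|V^l(x)|^2\le C$ for $x\in\mathcal X$ and $1\le l\le L$, uniformly in $\delta$.
\end{lemma}
\begin{proof}
Types are nonnegative from layer $1$ on. The points $s_j\le-1$ therefore only decrease \eqref{eq:type}, and $U'\le|U_0+\sum_{|s_j|<1}s_jU_j|$. Lemma \ref{lem:signs} with $p=2$ gives $\mE_\tau|U'(x)|^2\le(1+C\tau)\mE|U_0(x)|^2$, also for $l=1$. By Lemma \ref{lem:sample}(4), each layer multiplies the second moment by at most $1+Ch_l$. The same argument applies to $V$.
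\end{proof}

\begin{proposition}\label{prop:trunc}
Suppose that $T\to t<\infty$ and that $\delta\to0$ along the sequence of architectures, at an arbitrary rate. Then $f-f^\delta\to0$ in probability on $\mathcal X$.
\end{proposition}
\begin{proof}
Fix an input and omit it from the notation. For $\alpha<p<2$, put $D_l=\mE|U^l-V^l|^p$. All constants below are independent of $p$ and $\delta$.

\emph{Step 1. One layer.}
Let $l\ge2$ and $D=D_{l-1}$. Write $U'=(P-Q)_+$ and $V'=(\tilde P-\tilde Q)_+$, where
\begin{align*}
P&=U_0+\sum_{|s_j|<1}s_jU_j,& Q&=\sum_{s_j\le-1}|s_j|U_j,\\
\tilde P&=V_0+\sum_{\delta<|s_j|<1}s_jV_j,& \tilde Q&=\sum_{s_j\le-1}|s_j|V_j .
\end{align*}
By Lemmas \ref{lem:signs} and \ref{lem:moment},
\begin{equation}\label{eq:P}
\mE_\tau|P-\tilde P|^p\le D+\frac{C\tau}{p-\alpha}(D+\delta^{p-\alpha}),\qquad
\mE_\tau|P|^2\le C(1+\tau).
\end{equation}
Both $(P-Q)_+$ and $(P-\tilde Q)_+$ lie in $[0,|P|]$. Therefore
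\[
|U'-V'|\le|P-\tilde P|+\sum_{s_j\le-1}\min\bigl(|s_j||U_j-V_j|,|P|\bigr).
\]
Let $J$ be the number of points $s_j\le-1$. Given $\tau$, it is Poisson with mean $\tau$, and these points are independent of $(P,\tilde P)$. Since $p<2$,
\[
|U'-V'|^p\le(J+1)\Bigl(|P-\tilde P|^p+\sum_{s_j\le-1}\min\bigl(|s_j||U_j-V_j|,|P|\bigr)^p\Bigr).
\]
For $a,b\ge0$,
\[
\int_0^\infty\min(sa,b)^p\,\nu(\dif s)=\frac p{p-\alpha}a^\alpha b^{p-\alpha}.
\]
Use this identity, $\mE_\tau[(J+1)J]=\tau(\tau+2)$ and H\"older's inequality. We obtain
\[
\mE_\tau|U'-V'|^p\le(1+\tau)\mE_\tau|P-\tilde P|^p
+\frac{p\,\tau(\tau+2)}{p-\alpha}D^{\alpha/p}\bigl(\mE_\tau|P|^p\bigr)^{1-\alpha/p}.
\]
Lemma \ref{lem:moment} gives $D\le C$, and hence $D\le CD^{\alpha/p}$. By \eqref{eq:P}, the right-hand side is at most
\[
D+\frac{C\tau(1+\tau)^2}{p-\alpha}\bigl(D^{\alpha/p}+\delta^{p-\alpha}\bigr).
\]
Integrate with Lemma \ref{lem:sample}(4). For a constant $K$ independent of $p$,
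\begin{equation}\label{eq:recursion}
D_l\le D_{l-1}+\frac{Kh_l}{p-\alpha}\bigl(D_{l-1}^{\alpha/p}+\delta^{p-\alpha}\bigr).
\end{equation}

\emph{Step 2. The limit $p\downarrow\alpha$.}
Put $G_l=D_l+\delta^{(p-\alpha)p/\alpha}$. Then $G_l\le G_{l-1}+2Kh_l(p-\alpha)^{-1}G_{l-1}^{\alpha/p}$. The function $u\mapsto u^{1-\alpha/p}$ is increasing and concave, so
\[
G_l^{1-\alpha/p}\le G_{l-1}^{1-\alpha/p}+2Kh_l/p .
\]
Split the layers $2,\dots,L$ into a fixed number of consecutive blocks, possibly empty, each with $\sum h_l\le\alpha/(4K)$. This is possible because $T$ is bounded and $\max_lh_l\to0$.

Suppose that $U^l-V^l\to0$ in probability at the layer preceding a block. By Lemma \ref{lem:moment}, $G_l\to0$ at that layer for every $p\in(\alpha,2)$. At the last layer $l'$ of the block we then have $\limsup G_{l'}^{1-\alpha/p}\le1/2$. Consequently,
\[
\limsup\mE|U^{l'}-V^{l'}|^\alpha\le\limsup D_{l'}^{\alpha/p}\le2^{-\alpha/(p-\alpha)}.
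\]
Letting $p\downarrow\alpha$ shows that $U^{l'}-V^{l'}\to0$ in probability. In layer $1$, Lemmas \ref{lem:signs} and \ref{lem:sample}(4) give $\mE|U^1-V^1|^2\le Ch_1\to0$. Induction over the blocks gives $D_L\to0$ for every $p\in(\alpha,2)$.

\emph{Step 3. The output layer.}
By Lemma \ref{lem:mass}, $\log(M_L/2d)$ converges in law to $\Lambda_t$, so $M_L$ is tight. It remains to consider
\[
\sum_{|\zeta_r|>\delta}\zeta_r(U^{(r)}-V^{(r)})+\sum_{|\zeta_r|\le\delta}\zeta_rU^{(r)}.
\]
Fix $p\in(\alpha,2)$. The points in $(-1,1)$ contribute a term tending to zero in $L^p$, by Lemma \ref{lem:signs}. There are finitely many other points, and each of their terms tends to zero in probability.
\end{proof}

\subsection{The limiting graph and completion of the proof}

\begin{proposition}\label{prop:graph}
If $T\to t<\infty$ and $\delta\in(0,1)$ is fixed, then $f^\delta\Longrightarrow F_t^\delta$.
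\end{proposition}
\begin{proof}
Condition on $(\zeta_r)$. To evaluate $f^\delta$, we follow its draws backwards from layer $L$. Suppose $b$ lines enter a layer $l\ge2$. They make independent draws, and lines that draw the same individual merge. Each individual drawn passes one line to its principal parent. It also creates one new line for each of its points with $|s_j|>\delta$. The outgoing lines make independent draws from layer $l-1$. Given $b$, the outcome at layer $l$ and the factor $R_l$ are independent of the layers already visited.

\emph{Step 1. One-layer transitions.}
The set $(-\infty,1)\setminus[-\delta,\delta]$ has $\nu$-measure $m=2\delta^{-\alpha}-1$. Given $\tau$, an individual creates $j$ new lines with probability $\e^{-m\tau}(m\tau)^j/j!$. This is a quiet function for $j=0$ and an active function for $j\ge1$. The probability $1-\e^{-m\tau}$ of at least one new line is also active. Given the number of new lines, their labels in random order are independent, have the law in rule (b), and are independent of all the $\tau_i^l$.

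An \emph{event} $\mathfrak e$ is either the merger of a specified set of $k\ge2$ lines, or the birth of $j\ge1$ lines from a specified line. In these two cases put, respectively,
\begin{gather*}
\varrho_{\mathfrak e}(z)=\int_0^1y^{k-2}(1-y)^{b-k-z}\dif y,\\
\varrho_{\mathfrak e}(z)=\int_0^\infty\frac{(m\tau)^j}{j!}\e^{-(m+1)\tau}\frac{\dif\tau}\tau=\frac1j\Bigl(1-\frac{\delta^\alpha}2\Bigr)^j .
\end{gather*}
Lemma \ref{lem:sample} gives, for $z\in\ii\mR$,
\begin{equation}\label{eq:event}
\mE[R_l^z;\ \mathfrak e\text{ is the only event}]=h_l\varrho_{\mathfrak e}(z)+o(h_l).
\end{equation}
Using the function $1-\e^{-m\tau}$ shows that \eqref{eq:event} also holds after summation over $j$. By Lemma \ref{lem:sample}(3), two or more events occur with probability $o(h_l)$. Subtracting from Lemma \ref{lem:mass} yields
\begin{equation}\label{eq:noevent}
\mE[R_l^z;\ \text{no event}]=1+h_l\chi_b(z)+o(h_l),\qquad
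\chi_b(z)=\chi(z)-\sum_{\mathfrak e}\varrho_{\mathfrak e}(z).
\end{equation}
The sum is over the events available to $b$ lines.

\emph{Step 2. Histories.}
Order the lines by any fixed rule. Fix a finite sequence of events $\mathfrak e_1,\dots,\mathfrak e_k$, with successive line counts $b_0,\dots,b_k$. Consider the expectation of $(R_2\cdots R_L)^z$ on the event that exactly these events occur, in this order and in distinct layers. It is a sum, over the layers of the events, of products of the factors \eqref{eq:event} and \eqref{eq:noevent}. Since $\max_lh_l\to0$ and $T\to t$, these Riemann sums converge to
\begin{equation}\label{eq:history}
\prod_{i=1}^k\varrho_{\mathfrak e_i}(z)\int_{0<u_1<\dots<u_k<t}\exp\Bigl(\sum_{i=0}^k(u_{i+1}-u_i)\chi_{b_i}(z)\Bigr)\dif u_1\cdots\dif u_k,
\end{equation}
where $u_0=0$ and $u_{k+1}=t$.

In the graph defining $F_t^\delta$, a specified set of $j$ lines out of $b$ merges with intensity $y^{j-2}(1-y)^{b-j}\dif y$. Such a merger multiplies $\e^{z\Lambda}$ by $(1-y)^{-z}$, while a birth leaves $\Lambda$ unchanged. Excluding all events changes the exponent $\chi$ into $\chi_b$. Thus \eqref{eq:history} is the expectation of $\e^{z\Lambda_t}$ on the same history in that graph.

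The limiting graph is finite almost surely, so at $z=0$ the quantities \eqref{eq:history} sum to one. It follows that all other outcomes of the discrete system have total probability tending to zero. By L\'evy's continuity theorem, the history and $\log(R_2\cdots R_L)$ converge jointly in law to the limiting history and $\Lambda_t$.

\emph{Step 3. The first layer.}
The number of lines entering layer $1$ is tight. By Lemmas \ref{lem:mass} and \ref{lem:sample}, $R_1\to1$ in probability, and these lines draw distinct individuals with probability tending to one. Their truncated types are then independent and uniform on the functions $(\pm x_j)_+$. The recursion \eqref{eq:Vtype} is the rule used to define \eqref{eq:Fdelta}. This proves the proposition.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{thm:main}]
For every $t\ge0$ there is a sequence of architectures with $T\to t$, for example $n_l=n$ and $L=1+\lfloor t\log n\rfloor$. Fix any such sequence. Let $\mathsf d$ be the Prokhorov distance between laws on $\mR^{\mathcal X}$, and put $\eta(\delta)=\limsup\mathsf d(f,f^\delta)$. Proposition \ref{prop:trunc} and a diagonal argument give $\eta(\delta)\to0$ as $\delta\downarrow0$. By Proposition \ref{prop:graph},
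\[
\limsup\mathsf d(f,F_t^\delta)\le\eta(\delta),\qquad
\mathsf d(F_t^\delta,F_t^{\delta'})\le\eta(\delta)+\eta(\delta').
\]
The metric $\mathsf d$ is complete. Hence $F_t^\delta$ has a limit in law on $\mathcal X$, and $f$ converges to the same limit. These laws are consistent in $\mathcal X$, so they define $F_t$. For $t=0$, the $V^{(r)}$ in \eqref{eq:Fdelta} are independent and uniform on the functions $(\pm x_j)_+$. Formula \eqref{eq:lepage} with $M=2d$ then gives \eqref{eq:F0}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:threshold}]
For one input, stability gives
\[
f(x)\overset{\mathrm d}=\|x\|_\alpha(\tilde R_1\cdots\tilde R_L)^{1/\alpha}S,\qquad
\tilde R_l=a_l^{-1}\sum_{i\le n_l}(S_{l,i})_+^\alpha .
\]
The variable $w=S_+^\alpha/c_\alpha$ satisfies $\mP(w>y)=y^{-1}+O(y^{-2})$, and $\kappa(w)=\kappa_\alpha$. By Lemma \ref{lem:mass},
\begin{equation}\label{eq:tildeR}
\mE[\tilde R_l^z;\tilde R_l>0]=1+h_l(\chi(z)+\kappa_\alpha z)+o(h_l).
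\end{equation}
If $T\to t$, multiplying these factors proves \eqref{eq:onepoint}.

Let $t>0$. From the L\'evy measure in \eqref{eq:chi}, $\mE\e^{q\Lambda_t}$ is finite for $0<q<1$ and infinite for $q=1$. Thus $F_t(x)$ has all moments of order below $\alpha$, while Fatou's lemma gives $y^\alpha\mP(|F_t(x)|>y)\to\infty$. No stable law has both properties.

Now let $T\to\infty$. For real $\theta\ne0$ we have $\operatorname{Re}\chi(\ii\theta)<0$. By \eqref{eq:tildeR}, $\mE[|f(x)|^{\ii\theta};f(x)\ne0]\to0$. Esseen's concentration inequality gives, for $K>0$,
\[
\sup_{a\in\mR}\mP\bigl(a\le\log|f(x)|\le a+K\bigr)\le CK\int_{-1/K}^{1/K}\bigl|\mE[|f(x)|^{\ii\theta};f(x)\ne0]\bigr|\dif\theta\longrightarrow0 .
\]
This is the second assertion. For the last one, pass to a subsequence along which $T$ converges in $[0,\infty]$. Apply the preceding statements and the convergence of types theorem.
\end{proof}

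\begin{proof}[Proof of Corollary \ref{cor:interaction}]
Take $\mathcal X=\{e_1,e_2,e_1+e_2\}$ and a sequence of architectures with $T\to t$. Put
\[
\|u\|=\sum_{x\in\mathcal X}|u(x)|,\qquad \cD u=u(e_1+e_2)-u(e_1)-u(e_2),
\]
so that $|\cD u|\le\|u\|$. Let $r=\min(\alpha,1)/2$ and $E_l=\mE|\cD U^l|^r$. By Lemma \ref{lem:moment}, we can choose $K\ge1$ with $E_l\le K/\e$ for all $l$. We first show that $\liminf E_L>0$.

\emph{Step 1. The loss in one layer.}
For $l\ge2$, write $Y=\sum_js_jU_j$ in \eqref{eq:type}. Since $U_0\ge0$, we have $\|U'-U_0\|\le\|Y\|$. Use second moments for the points in $(-1,1)$, and subadditivity of $u\mapsto u^r$ for the others. This gives
\begin{equation}\label{eq:Y}
\mE_\tau\|Y\|^r\le C(\tau^{r/2}+\tau).
\end{equation}
For $0<q\le1$,
\[
\bigl(|\cD U_0|^r-|\cD U'|^r\bigr)_+\le\min(|\cD U_0|,\|Y\|)^r\le|\cD U_0|^{r(1-q)}\|Y\|^{rq}.
\]
By H\"older's inequality, \eqref{eq:Y} and Lemma \ref{lem:sample}(4), the expectation is at most $Ch_lq^{-1}E_{l-1}^{1-q}$. If $E_{l-1}>0$, take $q=1/\log(K/E_{l-1})$. With $\omega(u)=u\log(K/u)$ and $\omega(0)=0$, we obtain in all cases
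\begin{equation}\label{eq:loss}
\mE\bigl(|\cD U_0|^r-|\cD U'|^r\bigr)_+\le Ch_l\,\omega(E_{l-1}).
\end{equation}

\emph{Step 2. The gain in the early layers.}
Put $T_l=h_1+\dots+h_l$ and $g_j(x)=(x_j)_+$. Take two independent draws from layer $l-1$, with types $U_0$ and $U_1$, and follow their principal parents down to layer $0$. By Lemma \ref{lem:sample}(1), the two paths meet in one of the layers $1,\dots,l-1$ with probability at most $CT_{l-1}$. If they do not meet, their types in layer $0$ are independent and uniform.

The bound \eqref{eq:Y} also holds in layer $1$. By Lemma \ref{lem:sample}(4) and subadditivity, the distance from each of $U_0,U_1$ to the positive part of its ancestral type has $r$th moment at most $CT_{l-1}$. Hence there is $t_0>0$ such that
\[
\mP\bigl(\|U_0-g_1\|\le\tfrac1{10},\ \|U_1-g_2\|\le\tfrac1{10}\bigr)\ge\frac1{8d^2}\qquad\text{if }T_{l-1}\le t_0 .
\]
By Lemma \ref{lem:signs}, there is $\tau_0>0$ such that, given any $\tau\le\tau_0$, the sum over $|s_j|<1$ has norm above $1/10$ with probability at most $1/(16d^2)$.

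Let $\mathcal A$ be the event that $U_0$ and $U_1$ satisfy the two displayed bounds, this sum has norm at most $1/10$, and the only point in $(-\infty,-1]$ is $s_1\in[-2,-1]$. Given $\tau$, the last condition has probability $(1-2^{-\alpha})\tau\e^{-\tau}$. Conditioning on it does not change the two preceding estimates. Lemma \ref{lem:sample}(2) therefore gives $\mP(\mathcal A)\ge ch_l$ when $T_{l-1}\le t_0$.

On $\mathcal A$, the type $U'$ is within $4/10$ of $(g_1+s_1g_2)_+$. This function takes the values $1,0,0$ at $e_1,e_2,e_1+e_2$. Thus $|\cD U'|\ge6/10$, whereas $|\cD U_0|\le1/10$. Together with \eqref{eq:loss}, this gives
\begin{equation}\label{eq:gain}
E_l\ge E_{l-1}-Ch_l\,\omega(E_{l-1})+ch_l\mathbf 1_{\{T_{l-1}\le t_0\}}.
\end{equation}

\emph{Step 3. Persistence.}
Choose $\varepsilon\in(0,c\min(t,t_0)/4)$ with $C\omega(u)\le c/2$ for $u\le\varepsilon$, using the constants in \eqref{eq:gain}. While $T_{l-1}\le t_0$ and $E_{l-1}\le\varepsilon$, the sequence increases by at least $ch_l/2$. It therefore exceeds $\varepsilon$ at some layer.

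From that layer on, put $v_l=\log(K/E_l)$. By \eqref{eq:gain}, $v_l\le(1+2Ch_l)v_{l-1}$ as long as $Ch_lv_{l-1}\le1/2$. Since $\max_lh_l\to0$, induction gives $v_L\le\e^{2CT}\log(K/\varepsilon)$ for large widths. Thus $\liminf E_L>0$.

Finally, let $X=\sum_i\pi_i^L|\cD U_i^L|^r$, where $U_i^L$ is the type of individual $i$ in layer $L$. Its mean is $E_L$, and its second moment is bounded by Lemma \ref{lem:moment}. The Paley--Zygmund inequality gives $\mP(X\ge c)\ge c$ for some $c>0$. Given the population, $\cD f$ is symmetric $\alpha$-stable with scale
\[
\Bigl(M_L\sum_i\pi_i^L|\cD U_i^L|^\alpha\Bigr)^{1/\alpha}\ge M_L^{1/\alpha}X^{1/r}.
\]
Since $\log M_L$ is tight, $\mP(|\cD f|\ge c')\ge c'$ for some $c'>0$ and all large widths. Theorem \ref{thm:main} and the Portmanteau theorem give $\mP(|\cD F_t|\ge c')\ge c'$.
\end{proof}

\end{document}
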